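# Curvature homogeneous four-manifolds: rigidity without a cohomogeneity one action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verdiani and Ziller classified complete, simply connected, curvature homogeneous four-manifolds with a cohomogeneity one action of a compact group. For closed manifolds we remove the symmetry assumption entirely: nonzero Euler characteristic forces local symmetry. For complete manifolds we replace the action by a single Killing field with an isolated zero. Both results follow from a local classification, which contains a new example.

## 1. Introduction

All manifolds are connected. A Riemannian manifold is *curvature homogeneous* if at each point its curvature tensor equals, in some orthonormal frame, a fixed tensor $R_0$. Singer asked whether such manifolds are locally homogeneous. In general they are not, even when closed [FKM]; see [BKV, BFZ] for the history.

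### Previous results

In dimension four, the result we improve is the following.

> **Verdiani–Ziller [VZ, Theorem A].** A complete, simply connected, curvature homogeneous four-manifold with an isometric cohomogeneity one action of a compact Lie group is a symmetric space or Tsukada's example [Ts].

This must be read for actions with a singular orbit. Otherwise the manifold is $S^3\times\mathbb R$, where the product of a Berger sphere and a line is a counterexample to the literal statement. We make no claim about that case.

Other results in dimension four impose further conditions on the geometry.

- Sekigawa, Suga and Vanhecke [SSV] obtain homogeneity when covariant derivatives of the curvature also match.
- Derdziński [D] proved that **a curvature homogeneous Einstein four-manifold is locally symmetric**. We use this theorem.
- Apostolov, Armstrong and Drăghici [AAD] treat almost Kähler metrics whose curvature has Kähler-type symmetries. Jelonek [J] treats Kähler surfaces of quasi-constant holomorphic curvature.
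- Hypersurfaces of space forms are treated in [Ts, BFZ].

### New results

Three non-symmetric spaces occur.

- $\mathcal F=(SL_2(\mathbb R)\ltimes\mathbb R^2)/SO(2)$ is the four-dimensional proper 3-symmetric space (see [AAD]). It is homogeneous, Kähler, and diffeomorphic to $\mathbb R^4$.
- $\mathcal T$ is the universal cover of Tsukada's example, a complete metric on a plane bundle over $S^2$.
- $\mathcal N$ is a new, explicit, inhomogeneous metric on $\mathbb R^4$, constructed in Section 5. It is not locally isometric to any complete manifold.

Each is curvature homogeneous and has a Killing field with an isolated zero.

**Theorem 1.** *A closed curvature homogeneous four-manifold with nonzero Euler characteristic is locally symmetric. In particular, a closed simply connected one is a round $S^4$, a Fubini–Study $\mathbb{CP}^2$, or a product of two round 2-spheres.*

**Theorem 2.** *If a complete curvature homogeneous four-manifold has a Killing field with an isolated zero, then its universal cover is symmetric, or homothetic to $\mathcal F$ or $\mathcal T$.*

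Together these imply the Verdiani–Ziller theorem for every action with a singular orbit (Section 6). Our proofs are independent of [VZ]. The space $\mathcal N$ shows that completeness is needed in Theorem 2.

Let $H\subset O(4)$ be the stabilizer of $R_0$, with Lie algebra $\mathfrak h$. The next theorem assumes neither completeness nor any isometry.

**Theorem 3.** *Let $M^4$ be curvature homogeneous, and suppose that $\mathfrak h$ contains an invertible matrix. Then one of the following holds:*

1. *$M$ is locally symmetric;*
2. *$R_0$ is the curvature tensor of the product of $\mathbb R^2$ and a surface of nonzero constant curvature;*
3. *$M$ is locally homothetic to $\mathcal F$, $\mathcal T$ or $\mathcal N$.*

The second alternative is the classical conullity two case, described in [BKV, VH].

**Corollary 4.** *A curvature homogeneous Kähler surface is locally symmetric or locally homothetic to $\mathcal F$.*

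Sections 2–5 prove Theorem 3, and Section 6 proves the other statements.

## 2. Structure equations

**Lemma 5.** *If $\mathfrak h$ contains an invertible matrix, it contains an orthogonal complex structure.*

*Proof.* Identify $\mathbb R^4$ with $\mathbb C^2$ so that the matrix is $\operatorname{diag}(il_1,il_2)$ with $l_1,l_2>0$. If $l_1=l_2$ we are done. Otherwise put $l_\pm=l_1\pm l_2$. The tensor $R_0$ lies in $S^2\Lambda^+\oplus S^2\Lambda^-\oplus(\Lambda^+\otimes\Lambda^-)$. On our matrix, the nonzero weights of the diagonal torus in this space take the values $\pm l_\pm$, $\pm2l_\pm$ and $\pm l_+\pm l_-$. None of these vanishes. So the whole torus fixes $R_0$, and $\operatorname{diag}(i,i)\in\mathfrak h$. ∎

The frames in which $R=R_0$ form a smooth principal $H$-bundle. Locally we can therefore write the metric as $|\varphi|^2+|\psi|^2$, where $\varphi,\psi$ are complex 1-forms in which $R$ has constant components. By Lemma 5, we can arrange that multiplying both forms by the same unimodular function does not change these components. We call this a *phase change*.

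We omit wedge signs. The Levi-Civita connection is given by imaginary forms $\alpha,\beta$ and complex forms $x,y$ with
$$d\varphi=\alpha\varphi+x\psi+y\bar\psi,\qquad d\psi=\beta\psi-\bar x\varphi-y\bar\varphi. \tag{1}$$
Put $\Gamma=\alpha-\beta$. The curvature forms are
$$\begin{aligned}A&=d\alpha+x\bar x+y\bar y,& X&=dx-\Gamma x,\\ B&=d\beta-x\bar x+y\bar y,& Y&=dy-(\alpha+\beta)y.\end{aligned}\tag{2}$$

Invariance under phase changes says that $A,B,X$ have type $(1,1)$ and that $Y$ is a multiple of $\varphi\psi$. Diagonalize $A+B$ by a constant unitary change of coframe. The first Bianchi identities $A\varphi+X\psi+Y\bar\psi=0=B\psi-\bar X\varphi-Y\bar\varphi$ then give
$$\begin{aligned}
A&=(a+k)\varphi\bar\varphi+m\psi\bar\psi+p\psi\bar\varphi+\bar p\varphi\bar\psi,\\
B&=m\varphi\bar\varphi+(c+k)\psi\bar\psi-p\psi\bar\varphi-\bar p\varphi\bar\psi,\\
X&=p(\varphi\bar\varphi-\psi\bar\psi)+(m+k)\varphi\bar\psi+w\psi\bar\varphi,\\
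Y&=k\varphi\psi,
\end{aligned}\tag{3}$$
with constants $a,c,m,k\in\mathbb R$ and $p,w\in\mathbb C$.

The terms containing $k$ form the tensor of constant curvature $-2k$. The rest is a Kähler curvature tensor whose Ricci form is a multiple of
$$\rho=(a+m)\varphi\bar\varphi+(c+m)\psi\bar\psi .$$
So $M$ is Einstein exactly when $a=c$, and it is then locally symmetric by [D]. **From now on $a\ne c$.** The Ricci eigenspaces are $P=\ker\psi$ and $\Delta=\ker\varphi$.

Put $\Omega=\varphi\bar\varphi+\psi\bar\psi$, $\Psi=\varphi\bar\varphi-\psi\bar\psi$ and $\Theta=\varphi\bar\psi$. By (1),
$$\begin{aligned}d\Omega&=2(\bar y\varphi\psi-y\bar\varphi\bar\psi),& d(\varphi\psi)&=(\alpha+\beta)\varphi\psi-y\Omega,\\ d\Psi&=2(\bar x\Theta-x\bar\Theta),& d\Theta&=\Gamma\Theta-x\Psi.\end{aligned}\tag{4}$$
Differentiating (2) gives $d(A+B)=2(Y\bar y-y\bar Y)$ and $dY-(\alpha+\beta)Y=-(A+B)y$. By (3) and (4), these say that $d\rho=0$ and $\rho y=0$.

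If $\rho$ is nondegenerate, then $y=0$, and so $d\Omega=0$. Put $n=2m-c$. Since $a\neq c$, after interchanging $\varphi$ and $\psi$ if necessary we have
$$\text{either}\quad c=-m,\ n=3m,\qquad\text{or}\quad y=0,\ n\ne0. \tag{5}$$
In both cases $y\varphi\bar\varphi=0$ and $d(\varphi\bar\varphi)=0$. By (1), these two conditions mean that
$$x=t\varphi+\bar s\bar\varphi+v\psi,\qquad y=-\bar t\varphi+e\bar\varphi \tag{6}$$
for complex functions $s,t,v,e$. Multiplying $\varphi$ by a unimodular constant, we may assume that $p\ge0$, and that $w$ is real if $p=0$.

Write $\Gamma=g\varphi+h\psi-\bar g\bar\varphi-\bar h\bar\psi$, and define
$$\begin{gathered}Dt=dt+\beta t,\qquad Dh=dh+\beta h,\qquad Ds=ds+(2\alpha-\beta)s,\\ Dv=dv+(2\beta-\alpha)v,\qquad De=de-(2\alpha+\beta)e .\end{gathered}$$
Subscripts $1,\bar1,2,\bar2$ on a 1-form denote its coefficients of $\varphi,\bar\varphi,\psi,\bar\psi$. On one of these five functions $f$, they denote the coefficients of $Df$. Since $d|f|^2=\bar fDf+f\overline{Df}$,
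$$\text{if $|f|$ is constant, then}\quad f_j=0\iff f_{\bar j}=0. \tag{7}$$

Put $Q=t^2+\bar s\bar e$. Substituting (6) in (2) gives
$$\begin{aligned}
X={}&Dt\,\varphi+\overline{Ds}\,\bar\varphi+Dv\,\psi+2v\bar t\varphi\bar\varphi+Q\varphi\psi\\&+(|s|^2+|v|^2-|t|^2)\varphi\bar\psi+(te+\bar s\bar t)\bar\varphi\bar\psi,\\
Y={}&-\overline{Dt}\,\varphi+De\,\bar\varphi+(|e|^2-|t|^2)\varphi\psi+\bar Q\varphi\bar\psi-(te+\bar s\bar t)\bar\varphi\psi .
\end{aligned}$$
Comparison with (3) yields
$$t_2=-Q,\qquad v_1=-2Q,\qquad v_{\bar2}=p,\qquad \overline{s_{\bar2}}=w+v_{\bar1}, \tag{8a}$$
$$t_{\bar2}=k+|t|^2-|e|^2=|s|^2+|v|^2-|t|^2-m-k, \tag{8b}$$
$$e_{\bar2}=0,\qquad s_2=-\overline{e_2}=st+\bar t\bar e,\qquad e_1=-\overline{t_1}, \tag{8c}$$
$$\overline{s_{\bar1}}-t_{\bar1}+2v\bar t=p. \tag{8d}$$
The $\psi\bar\psi$ coefficient of $d\Gamma+2x\bar x=A-B$ gives
$$2|v|^2-2\operatorname{Re}h_{\bar2}=m-c-k. \tag{8e}$$

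Finally, differentiating (2) gives $dX-\Gamma X+(A-B)x=0$. By (3) and (4), this reads
$$x\big((a-2m)\varphi\bar\varphi+n\psi\bar\psi\big)-(p\Gamma+w\bar x)\Psi+2p(x+\bar x)\Theta+(2w\Gamma-4px)\bar\Theta=0 .$$
Its four coefficients give
$$(a-2m)v-ph+2wg-4pt=0, \tag{9a}$$
$$ph=2p(s+t)+\bar wv, \tag{9b}$$
$$nt+ws+pg-2pv=0, \tag{9c}$$
$$ns+\bar wt-pg-2\bar wh=0. \tag{9d}$$

## 3. The constants $p$ and $w$ vanish

**Proposition 6.** $p=0$.

*Proof.* Suppose not, and scale the metric so that $p=1$. Since $v_{\bar2}=1$, the function $v$ vanishes on no open set.

*Step 1: $|v|$ is constant.* By (9b) and (9c),
$$h=2s+2t+\bar wv,\qquad g=2v-nt-ws. \tag{10}$$
Equations (9a) and (9d) become
$$\begin{aligned}\tfrac12(a-2m+4w-\bar w)v&=(1+w^2)s+(3+nw)t,\\ 2(1+\bar w^2)v&=(n+w-4\bar w)s+(n-3\bar w)t.\end{aligned}$$
Up to sign, the determinant of the right-hand sides is
$$\mathcal D=2n(1-2|w|^2)+(3+n^2+3|w|^2)w-9\bar w .$$
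If $\mathcal D\neq0$, then $s,t,h$ are constant multiples of $v$.

If $\mathcal D=0$, taking imaginary parts shows that $w$ is real. Then $\mathcal D=(n-3w)(2+nw-w^2)$, and the second equation reads $2(1+w^2)v=(n-3w)(s+t)$. Hence $n\ne3w$, so $nw=w^2-2$. It follows that
$$w\in\mathbb R\setminus\{0\},\qquad s+t=-wv,\qquad h=-wv. \tag{11}$$

In either case $h=h_0v$ with $h_0$ constant. So $Dh=h_0(Dv+\Gamma v)$ and $h_{\bar2}=h_0-|h_0|^2|v|^2$. By (8e), $(1+|h_0|^2)|v|^2$ is constant.

After a phase change, $v$ is a positive constant. The imaginary form $\Lambda=2\beta-\alpha$ then equals $Dv/v$, so (8a) gives
$$\Lambda_1=-2Q/v,\qquad\Lambda_2=-1/v,\qquad v_{\bar1}=2\bar Q .$$
We also have
$$\beta=\Lambda+\Gamma,\qquad 2\alpha-\beta=\Lambda+3\Gamma,\qquad 2\alpha+\beta=3\Lambda+5\Gamma .$$

*Step 2: $s$ and $t$ are constant.* Only case (11) needs proof. Put $\delta=wv\ne0$ and $b=\beta_2=-w/\delta-\delta$. Then $s=-t-\delta$. Let $\partial f$ and $\bar\partial f$ be the coefficients of $\psi$ and $\bar\psi$ in $df$. By (8),
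$$\begin{aligned}\partial t&=-Q-bt,&\partial s&=st+\bar t\bar e-(b-2\delta)s,\\ \bar\partial t&=t_{\bar2}+bt,&\bar\partial s&=w+2Q+(b-2\delta)s.\end{aligned}$$
Since $s+t$ is constant, we obtain
$$\bar t\bar e=Q+t^2+3\delta t+w+3\delta^2,\qquad t_{\bar2}+2Q+2\delta t+2w+3\delta^2=0. \tag{12}$$
Write $t=\xi+i\eta$. By (8b), $t_{\bar2}-2\delta\xi$ is a real constant. So for some real constant $C$,
$$t_{\bar2}=2\delta\xi-C-2w-3\delta^2,\qquad Q=\tfrac12C-2\delta\xi-i\delta\eta .$$
Multiply the first equation of (12) by $\bar s$ and use $\bar s\bar e=Q-t^2$. This gives
$$Q(2\bar t+\delta)+\delta t^2+(\bar t+\delta)(3\delta t+w+3\delta^2)=0 .$$
Its real and imaginary parts are
$$(C+w+4\delta^2)\xi+\delta(\tfrac12C+w+3\delta^2)=0,\qquad \eta(4\delta\xi-C-w-\delta^2)=0. \tag{13}$$
Suppose that $dt\ne0$ on an open set. After shrinking it, one of two cases occurs.

- **$\eta\equiv0$.** Since $\xi$ is not constant, (13) gives $C=w=-2\delta^2$, so $b=\delta\neq0$. Since $t$ is real, $\partial t=\overline{\bar\partial t}$. This says that $2b\xi=\frac12C+2w+3\delta^2$. So $\xi$ is constant, a contradiction.

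- **$\eta$ is nowhere zero.** Then $4\delta\xi=C+w+\delta^2$, so $dt$ is imaginary and $\partial t=-\overline{\bar\partial t}$. That is, $Q+bt=t_{\bar2}+b\bar t$. The imaginary part gives $2b=\delta$, so $w=-\frac32\delta^2$. The real part then gives $4\delta\xi=\frac32C$. Hence $C=-\delta^2$ and $\xi=-\frac38\delta$. The first equation of (13) becomes $\frac7{16}\delta^3=0$, a contradiction.

*Step 3: the contradiction.* Now $|e|$ is constant by (8b). From (7) and (8c) we get successively $e_2=0$, $s_2=0$ and $s_{\bar2}=0$. So (8a) gives $2Q=-\bar w$.

Suppose $s\ne0$. From $0=s_2=(3h-1/v)s$ we get $h=1/(3v)$. The function $\bar e=(Q-t^2)/\bar s$ is constant, so $0=e_2=(3/v-5h)e$, and $e=0$. Then (8c) gives $t=0$, hence $Q=w=0$. By (10), $g=2v$ and $s=1/(6v)$. Therefore $s_{\bar1}=-3\bar gs=-1$, contradicting (8d).

Suppose $s=0$. Then $t\neq0$ by (8d), and (8c) gives $e=0$ and $t_1=0$. By (7), $t_{\bar1}=0$, so (8d) gives $2vt=1$. Thus $t$ is real, $Q=t^2$ and $w=-2t^2$. The equations
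$$0=t_1=(g-2Q/v)t,\qquad -Q=t_2=(h-1/v)t$$
give $g=4t^3$ and $h=t$. Now (9d) reads $-2t^3=0$, a contradiction. ∎

**Proposition 7.** $w=0$.

*Proof.* Suppose that $w$ is real and nonzero. By (9b), $v=0$. By (8a), $Q=t_2=0$ and $s_{\bar2}=w$. We may therefore work on an open set where $s\ne0$. By (9c), $n\neq0$ and $t=bs$, where now $b=-w/n\neq0$. So $y\ne0$, and $n=3m$ by (5).

Equation (9d) gives $2h=(b-b^{-1})s$, and $Q=0$ gives $\bar e=-b^2s^2/\bar s$. Since $Dt=b(Ds-2\Gamma s)$ and $t_2=0$, we have $s_2=2hs=(b-b^{-1})s^2$. On the other hand, (8c) gives $s_2=(b-b^3)s^2$. Hence $b^2=1$, $h=0$ and $|e|=|s|=|t|$.

Now $t_{\bar2}=bs_{\bar2}=bw=-3m$. So (8b) reads $-3m=k=-m-k$. This forces $m=0$, contradicting $n\ne0$. ∎

## 4. The remaining curvature tensors

With $p=w=0$, equations (9) reduce to $(a-2m)v=ns=nt=0$.

### The case $n\ne0$

Here $s=t=0$. By (8b), $|e|^2=k$ and $|v|^2=m+k$. By (7), (8a) and (8c), $Dv=De=0$. Equations (2) give
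$$d\alpha=(a+2k)\varphi\bar\varphi-k\psi\bar\psi,\qquad d\beta=(m+k)\varphi\bar\varphi+(c+m+2k)\psi\bar\psi .$$

If $v=e=0$, then $M$ is locally a product of two surfaces of constant curvature.

If $v\ne0$, make $v$ a positive constant by a phase change. Then $\alpha=2\beta$, so $-k=2(c+m+2k)$. If $e$ were nonzero, (5) would give $c+m=0$, and hence $|e|^2=k=0$. So $e=k=c+m=0$, and
$$d\varphi=2\beta\varphi,\qquad d\psi=\beta\psi+v\varphi\bar\psi,\qquad d\beta=v^2\varphi\bar\varphi. \tag{14}$$
These are the Maurer–Cartan equations of $SU(1,1)\ltimes\mathbb C\cong SL_2(\mathbb R)\ltimes\mathbb R^2$. Our forms are therefore locally the pullbacks of left-invariant forms under a map to this group. Composing that map with the projection to $\mathcal F$ gives a local homothety.

If $v=0$ and $e\ne0$, then $c+m=m+k=0$. Make $e$ a positive constant by a phase change. Then $\beta=-2\alpha$ and $d\alpha=-e^2\psi\bar\psi$. Equations (14) now hold with $(-\bar\psi,\varphi,\alpha,e)$ in place of $(\varphi,\psi,\beta,v)$. So $M$ is again locally homothetic to $\mathcal F$.

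### The case $n=0$

By (5), $c=m=0$. So $a\ne0$ and $v=0$. Thus $x$ and $y$ vanish on $\Delta$, which is therefore tangent to a totally geodesic foliation. Put $\lambda=-2a$ and $(U\wedge U')Z=\langle U',Z\rangle U-\langle U,Z\rangle U'$. Then (3) says
$$R(U,U')=-2k\,U\wedge U'+\lambda\,U^P\wedge U'^P, \tag{15}$$
where the superscript denotes projection to $P$.

By (8a), $Q=0$, so $|t|^2=|s||e|$. Then (8b) gives
$$2k=(|s|-|e|)^2\ge0. \tag{16}$$
The case $k=0$ is the second alternative of Theorem 3. It remains to treat $k>0$.

## 5. The spaces $\mathcal T$ and $\mathcal N$

Scale so that $2k=1$. In the terminology of [GG], $M$ has $(-1)$-conullity two. We reduce the problem to a surface by an intrinsic version of the Gauss parametrization that [BFZ] uses for hypersurfaces.

### Reduction to a surface

On $E=TM\oplus\mathbb R\nu$, with $\langle\nu,\nu\rangle=-1$, consider the metric connection
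$$\hat\nabla_UZ=\nabla_UZ+\langle U,Z\rangle\nu,\qquad\hat\nabla_U\nu=U .$$
By (15), its curvature is $\hat R(U,U')=\lambda\,U^P\wedge U'^P$. This vanishes when $U\in\Delta$. So locally $(E,\hat\nabla)$ is pulled back from the leaf space $\Sigma$ of $\Delta$ by the projection $\pi$.

The subbundles $P$ and $V=\Delta\oplus\mathbb R\nu$ are parallel along the leaves, so they descend to $\Sigma$. The closed form $\frac i2\varphi\bar\varphi$ descends to an area form.

For $\zeta\in V$ define $S(\zeta):T\Sigma\to P$ by $S(\zeta)U=(\hat\nabla_U\zeta)^P$. This is tensorial in $\zeta$. Since $\hat\nabla\nu$ is the identity, $\det S(\nu)=1$, and along a leaf $\nu$ sweeps out an open subset of the unit hyperboloid in a fibre of $V$. The two quadratic forms $\det S(\zeta)$ and $-\langle\zeta,\zeta\rangle$ are therefore equal.

The form $\det$ on $\operatorname{Hom}(T\Sigma,P)$ has signature $(2,2)$. So the orthogonal complement of $S(V)$ is spanned by an element of determinant $1$. Trivialize $P=\mathbb C$ and write this element as $i\omega$, where $\omega$ is a complex 1-form on $\Sigma$. We obtain an identification $V=\mathbb R\oplus\mathbb C$ under which
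$$S(z_0,z)=z_0\omega+z\bar\omega,\qquad\langle\zeta,\zeta\rangle=|z|^2-z_0^2 .$$
Choose the sign of $\omega$ so that $\nu$ has $z_0>0$. On $P\oplus V$ the connection takes the form
$$\hat\nabla\begin{pmatrix}u\\z_0\\z\end{pmatrix}=\begin{pmatrix}du-\hat\alpha u+z_0\omega+z\bar\omega\\ dz_0+\operatorname{Re}(\bar\gamma z+\bar\omega u)\\ dz-\hat\beta z+\gamma z_0-\omega u\end{pmatrix}, \tag{17}$$
with $\hat\alpha,\hat\beta$ imaginary and $\gamma$ complex. Its curvature must vanish on $V$ and equal $\frac\lambda2\omega\bar\omega$ on $P$. This is equivalent to
$$\begin{gathered}\omega\gamma=0,\qquad d\omega=\hat\alpha\omega+\gamma\bar\omega=(\hat\beta-\hat\alpha)\omega+\tfrac12\gamma\bar\omega,\\ d\gamma=\hat\beta\gamma,\qquad d\hat\alpha=\tfrac{3-\lambda}2\omega\bar\omega,\qquad d\hat\beta=\tfrac12\gamma\bar\gamma-\omega\bar\omega.\end{gathered}\tag{18}$$

Give $\Sigma$ the metric $|\omega|^2$. Its imaginary connection form $\theta$ and Gauss curvature $K$ satisfy $d\omega=\theta\omega$ and $d\theta=-\frac K2\omega\bar\omega$. The first line of (18) says that, for some function $f$,
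$$\gamma=f\omega,\qquad\hat\alpha=\theta+(f\bar\omega-\bar f\omega),\qquad\hat\beta=2\theta+\tfrac32(f\bar\omega-\bar f\omega). \tag{19}$$
Under a change of frame, $f$ transforms as the value of $\omega$ on a vector field.

In this section subscripts refer to $\omega,\bar\omega$. Write $Df=df-\theta f=f_1\omega+f_{\bar1}\bar\omega$. Since $d(f\bar\omega-\bar f\omega)=2(\operatorname{Re}f_1)\omega\bar\omega$, the second line of (18) is equivalent to
$$f_{\bar1}=\tfrac32f^2,\qquad\operatorname{Re}f_1=4-\lambda-\tfrac12|f|^2,\qquad K=13-3\lambda-2|f|^2. \tag{20}$$
The section $\nu$ maps $M$ locally isometrically into the hyperboloid bundle $\{z_0=\sqrt{1+|z|^2}\}\subset V$, equipped with the metric $\langle\hat\nabla\nu,\hat\nabla\nu\rangle$. Explicitly, this metric is
$$|z_0\omega+z\bar\omega|^2+|dz-\hat\beta z+\gamma z_0|^2-\big(dz_0+\operatorname{Re}(\bar\gamma z)\big)^2. \tag{21}$$

Conversely, take an oriented Riemannian surface with a vector field satisfying (20). Then (17) and (19) define a connection on $T\Sigma\oplus\mathbb R\oplus(T\Sigma\otimes_{\mathbb C}T\Sigma)$ with the required curvature. On the hyperboloid bundle, with tautological section $\nu$, the map $\hat\nabla\nu$ identifies the tangent bundle with $\nu^\perp$. The projection of $\hat\nabla$ to $\nu^\perp$ is metric and has torsion $\hat R\nu=0$. Hence (21) is a Riemannian metric with curvature (15), and it is curvature homogeneous.

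### Solving (20)

Put $\tau=\operatorname{Im}f_1$ and $\mu=\frac{15}2-2\lambda$. From (20),
$$(|f|^2)_{\bar1}=f(4-\lambda+|f|^2-i\tau).$$
The identity $D^2f=\frac K2f\omega\bar\omega$ gives $(f_1)_{\bar1}=3ff_1-\frac K2f$. By (20), this simplifies to
$$\tau_{\bar1}=f(\tfrac52\tau-i\mu). \tag{22}$$
Since $\tau$ is real, $d^2\tau=0$ says that $f_1(\frac52\tau-i\mu)+\frac52f\tau_1$ is real. Thus
$$\tfrac52\tau^2+\mu(3|f|^2-4+\lambda)=0. \tag{23}$$

**Suppose $\mu\ne0$.** Where $f\ne0$, take the $\bar1$-derivative of (23), divide by $f$, and take the imaginary part. The result is $-8\mu\tau=0$. So $\tau=0$ on this open set, which contradicts (22) unless the set is empty. Hence $f\equiv0$, $\lambda=4$ and $K=1$.

On the frame bundle $SO(3)$ of the unit sphere, write $\omega=\sigma_1+i\sigma_2$ and $\theta=i\sigma_3$. With $z=\sinh\ell$, the metric (21) becomes
$$d\ell^2+e^{2\ell}\sigma_1^2+e^{-2\ell}\sigma_2^2+(e^\ell-e^{-\ell})^2\sigma_3^2 .$$
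This is Tsukada's metric, so $M$ is locally isometric to $\mathcal T$.

**Suppose $\mu=0$.** Then $\lambda=\frac{15}4$, and $\tau=0$ by (23). So
$$Df=(\tfrac14-\tfrac12|f|^2)\omega+\tfrac32f^2\bar\omega,\qquad K=\tfrac74-2|f|^2. \tag{24}$$
The germ of a solution at a point is determined by the value of $|f|$ there. Indeed, in a parallel frame along a geodesic from that point, (24) is an ordinary differential equation for $f$. So it determines $f$ and $K$ in normal coordinates, and $K$ determines the metric by the Jacobi equation.

On the disc $0\le r<\pi$, with polar coordinates $(r,\vartheta)$, set
$$\omega=dr+iW\,d\vartheta,\qquad W=2\sin\tfrac r2\cos^2\tfrac r2,\qquad f=\tfrac12\tan\tfrac r2. \tag{25}$$
The metric $|\omega|^2$ and the vector field $f\partial_r$ are analytic, including at $r=0$. We have
$$\theta=-iW'd\vartheta,\qquad f'=\tfrac14+f^2,\qquad \frac{W'}W=\frac1{4f}-2f,\qquad-\frac{W''}W=\tfrac74-2f^2 .$$
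Thus (24) holds, and every value of $|f|$ occurs.

**Define $\mathcal N$ to be the hyperboloid bundle over this disc, with the metric (21).** Then $M$ is locally isometric to $\mathcal N$. The rotations of the disc lift to isometries of $\mathcal N$, with weights $(1,2)$ at the isolated fixed point $r=z=0$.

This completes the proof of Theorem 3. ∎

**Lemma 8.** *No complete manifold is locally isometric to $\mathcal N$. No closed manifold is locally isometric to $\mathcal T$. Neither space is locally homogeneous.*

*Proof.* At each point let $\Phi$ be the maximum of $|(\nabla_UT)^P|$ over unit vectors $U\in P$ and $T\in\Delta$. This is a continuous function, preserved by local isometries.

For the metric (21), $(\nabla_UT)^P=S(T)S(\nu)^{-1}U$. Choose a frame in which $\nu=(\cosh\ell,\sinh\ell)$ with $\ell\ge0$. Taking $T=(0,i)$ and $U=i$ gives
$$\Phi\ge e^\ell\ge z_0 .$$
So $\Phi$ is unbounded on both spaces. This proves the last two claims.

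In $\mathcal N$, consider the curve $\vartheta=0$, $\nu=(\cosh\ell,\sinh\ell)$, where now $\ell=\log\cos\frac r2$ and $0<r<\pi$. Along it $\hat\beta=0$ and $d\ell+f\,dr=0$. Its length is therefore $\int_0^\pi\cos\frac r2\,dr=2$, while $\Phi\to\infty$ as $r\to\pi$.

We use the following extension theorem [KN, Theorem VI.6.3]. An isometry from a connected open subset of a simply connected analytic Riemannian manifold onto an open subset of a complete analytic one extends to a globally defined local isometry.

A complete $M$ locally isometric to $\mathcal N$ is analytic, so it would receive a local isometry $\mathcal N\to M$. The image of our curve has finite length, hence compact closure. Yet $\Phi$ is unbounded on it, a contradiction. ∎

## 6. Global consequences

### Proof of Theorem 1

We may pass to finite covers, so assume that $M$ is oriented. A connection on the principal $H$-bundle gives a metric connection on $TM$ with $\mathfrak h$-valued curvature. If $\mathfrak h$ contained no invertible matrix, the Pfaffian would vanish on $\mathfrak h$. The Euler form of this connection would then vanish, giving $\chi(M)=0$. So Theorem 3 applies.

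In the second alternative of Theorem 3, the Gauss–Bonnet integrand vanishes, so $\chi(M)=0$.

If $M$ is locally homothetic to $\mathcal F$, pass to a finite cover on which $P$ and $\Delta$ are oriented. The Euler class of $TM=P\oplus\Delta$ is represented by a multiple of $d\alpha\wedge d\beta$. This form vanishes by (14), where $\alpha=2\beta$. So again $\chi(M)=0$.

Lemma 8 excludes $\mathcal T$ and $\mathcal N$. Hence $M$ is locally symmetric.

If $M$ is simply connected, then $\chi(M)=2+b_2>0$, and the last assertion follows from the classification of symmetric spaces. ∎

### Proof of Theorem 2

Pass to the universal cover. Let $Z$ be a Killing field with an isolated zero $o$. Then $(\nabla Z)_o$ is invertible and annihilates $R_o$, so Theorem 3 applies. By Lemma 8 and the extension theorem, it remains only to treat the case $n=k=0$ of Section 4.

In that case $|s|=|e|=|t|$ by (16). Let $\Pi$ be the projection onto $P$. The function $|t|$ is a constant multiple of $|\nabla\Pi|$, so it is globally defined. If it vanishes identically, $M$ is a symmetric product. Suppose instead that $\mathcal U=\{t\ne0\}$ is nonempty. We first recover the standard foliation of $\mathcal U$ by complete totally geodesic hypersurfaces (compare [BKV, VH]).

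The tensor (15) allows independent rotations of $\varphi$ and $\psi$. So locally on $\mathcal U$ we may arrange $s=t>0$, and then $e=-t$ because $Q=0$. Writing $\varphi=\varphi^1+i\varphi^2$, we have $x=-y=2t\varphi^1$.

The equations $X=Y=0$ give $\beta x=0$ and $dx=\alpha x$. As $dx$ is real and $\alpha x$ is imaginary, both vanish. So all connection forms are multiples of $\varphi^1$. Consequently
$$\ker\varphi^1=\{U:\nabla_U\Pi=0\}$$
is tangent to a totally geodesic foliation of $\mathcal U$. This foliation is invariant under isometries, and the frame is parallel along its leaves.

Write $\alpha=iq\varphi^1$. Then $d\varphi^1=q\varphi^2\varphi^1$. The equations $dx=0$ and $d\alpha=a\varphi\bar\varphi$ give
$$dt\equiv-tq\varphi^2,\qquad dq\equiv(2a-q^2)\varphi^2\pmod{\varphi^1}.$$
Along a geodesic in a leaf, the $P$-component of the velocity has constant length $\epsilon$, and
$$(1/t)''=2a\epsilon^2(1/t).$$
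Thus $1/t$ is bounded on bounded intervals, and the geodesic never leaves $\mathcal U$. So the leaves are complete. Taking $\epsilon=1$, the positivity of $1/t$ on all of $\mathbb R$ excludes $a<0$. Hence $M$ is a Hadamard manifold, and each leaf is a closed convex hypersurface.

Let $L$ be a leaf, and let $o'$ be its unique point nearest to $o$. If $o'=o$, the flow of $Z$ preserves the normal line of $L$ at $o$. This contradicts the invertibility of $(\nabla Z)_o$.

If $o'\ne o$, then $Z(o')$ is orthogonal to the segment $oo'$, hence tangent to $L$. By invariance of the foliation, the whole flow line through $o'$ is tangent to it, and so lies in $L$. The flow line has constant distance from $o$, so it is the single point $o'$. Then $Z$ vanishes along the segment $oo'$, a contradiction. ∎

### Proof of Corollary 4

The complex structure annihilates the curvature tensor, so Theorem 3 applies. By Section 4, it suffices to consider the case $n=0$.

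The parallel complex structure preserves the Ricci eigenspaces $P$ and $\Delta$. Since (15) is $O(2)\times O(2)$-invariant, we may take $\varphi,\psi$ of type $(1,0)$. Then $y=0$, so $t=e=k=0$, and $s=0$ by (16). Hence $x=0$, and $M$ is locally a product of two surfaces of constant curvature. ∎

### Recovering the Verdiani–Ziller theorem

Let a compact connected group act isometrically, with cohomogeneity one and with a singular orbit, on a complete, simply connected, curvature homogeneous $M^4$. If $M$ is closed, it is symmetric by Theorem 1.

Otherwise $M$ is a vector bundle over the singular orbit. This orbit is then simply connected and of dimension at most two, so it is a point or $S^2$.

If it is a point, the isotropy group is transitive on the unit sphere. So $M$ is Einstein, hence symmetric by [D].

If it is $S^2$, the isotropy algebra rotates both the tangent and the normal plane. A generic element therefore gives a Killing field with an isolated zero. Since $M$ is not diffeomorphic to $\mathbb R^4$, Theorem 2 shows that it is symmetric or homothetic to $\mathcal T$.
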